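\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem*{reftheorem}{Theorem}
\newtheorem{introtheorem}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{conelemma}{Cone Lemma}
\newtheorem*{complemma}{Compression Lemma}
\newtheorem*{forgetlemma}{Forgetting Lemma}
\newtheorem*{relhyp}{Relative strict hyperbolization}
\newtheorem*{pluslemma}{Plus construction for manifolds}
\numberwithin{equation}{section}
\newcommand{\ncl}[1]{\langle\!\langle #1 \rangle\!\rangle}
\title{Degree one maps and word-hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For each $n \ge 5$, we construct a closed $n$-manifold with degree one maps to infinitely many closed aspherical $n$-manifolds whose fundamental groups are word-hyperbolic and pairwise non-isomorphic. So the finiteness theorems of Wang and Soma do not extend from hyperbolic metrics to hyperbolic groups. Our examples have the same homology and bounded simplicial volume, yet every hyperbolic group with a finite 2-dimensional classifying space is a quasiconvex subgroup of one of their fundamental groups.
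\end{abstract}

\maketitle

A closed oriented manifold $M$ is said to dominate a manifold $X$ if there is a map $M \to X$ of non-zero degree. Suppose that $M$ has a triangulation with $N$ simplices and that $X$ has a hyperbolic metric. By straightening the simplices of $M$, Milnor and Thurston \cite{MT} bounded the volume of $X$ by $CN$. In dimension 3, Guth \cite{Gu} showed that the injectivity radius of $X$ is also bounded, from below, by $C^{-N}$. These two bounds leave finitely many possibilities for $X$, a fact first proved by Soma \cite{So}. In dimension at least 4 the volume bound is enough, by a theorem of Wang \cite{W}. Together these results give the following statement.

\begin{reftheorem} (Milnor--Thurston, Wang, Soma) A closed oriented $n$-manifold dominates only finitely many closed oriented hyperbolic $n$-manifolds, up to diffeomorphism.
\end{reftheorem}

Straightening does not need a hyperbolic metric. Mineyev \cite{Mi} showed how to carry it out in any word-hyperbolic group. In particular, a closed aspherical manifold of dimension at least 2 with word-hyperbolic fundamental group has positive simplicial volume. It is natural to ask whether the finiteness theorem holds for this class of targets. In dimension 3 it does, because by geometrization the class consists of the hyperbolic manifolds. We prove that it fails in every dimension from 5 on.

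\begin{introtheorem} For each $n \ge 5$ there is an infinite sequence of degree one maps
$$X_0 \rightarrow X_1 \rightarrow X_2 \rightarrow \cdots$$
between closed oriented smooth aspherical $n$-manifolds whose fundamental groups are word-hyperbolic and pairwise non-isomorphic. Each map induces an isomorphism on integral homology.
\end{introtheorem}

Thus $X_0$ dominates every $X_j$. Each $X_j$ has an integral fundamental cycle with a bounded number of singular simplices, but the number of simplices needed to triangulate $X_j$ tends to infinity.

The failure of finiteness is severe. The manifolds dominated by one fixed manifold contain all of 2-dimensional hyperbolic group theory.

\begin{introtheorem} For each $n \ge 5$ there is a closed oriented smooth aspherical $n$-manifold $M$, with word-hyperbolic fundamental group, that has the following property. For every finite aspherical 2-complex $Z$, there are a closed oriented smooth aspherical $n$-manifold $X$ and a degree one map $M \to X$, inducing an isomorphism on integral homology, such that $\pi_1 X$ contains $\pi_1 Z$ and is hyperbolic relative to it. If $\pi_1 Z$ is word-hyperbolic, then $\pi_1 X$ is word-hyperbolic and $\pi_1 Z$ is quasiconvex in it.
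\end{introtheorem}

As a consequence, the analogue of Wang's theorem fails even up to quasi-isometry.

\begin{cor} For each $n \ge 5$ there are infinitely many closed aspherical $n$-manifolds with bounded simplicial volume whose fundamental groups are word-hyperbolic and pairwise not quasi-isometric.
\end{cor}

The earlier results that we know of in this direction are finiteness theorems. Liu \cite{Li} proved that a closed oriented 3-manifold has degree one maps to only finitely many closed oriented 3-manifolds of any kind. For $n \ge 4$, the theorem quoted above extends to targets with curvature in a fixed interval $[-a^2,-1]$, by Gromov's finiteness theorem \cite{Gr1}. Bader, Gelander and Sauer \cite{BGS} count the homotopy types in Gromov's theorem. Belegradek \cite{Be} proved that relative strict hyperbolization produces only finitely many $n$-manifolds with a given bound on simplicial volume. Our results do not decide the case $n=4$, or the case of Riemannian targets with unpinched negative curvature. We comment on these in the appendix.

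Both theorems come from a statement about 2-complexes. A map is called acyclic if it induces an isomorphism on homology with all local coefficients on the target.

\begin{introtheorem} There is a finite aspherical 2-complex $K$, with word-hyperbolic fundamental group, that has the following property. For every finite aspherical 2-complex $Z$, there is an acyclic map from $K$ to a finite aspherical complex whose fundamental group contains $\pi_1 Z$ and is hyperbolic relative to it.
\end{introtheorem}

It is well known that a non-elementary hyperbolic group has quotients containing any given finitely generated group (see \cite{AMO} and the references there). But the usual ways of adding relations change the homology of a classifying space, and so they give no control over Poincar\'e duality. Acyclic maps preserve Poincar\'e duality. The closest earlier construction is due to Leary \cite{Le}, building on Bestvina and Brady \cite{BB}. Leary's groups give infinite sequences of acyclic maps between finite aspherical complexes, and he used them to find closed aspherical manifolds with uncountably many acyclic regular covers. That construction depends on flats, and the groups contain $\mathbb{Z}^2$. We need a mechanism that works without flats.

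Our mechanism has two parts. The first is a complex $Y_t$ that can imitate every 2-complex of size at most $t$. Take three vertices, with $t$ edges between each pair, and fill each of the $t^3$ triangles with an acyclic complex that is not simply connected. Collapsing one of these fillings to a disk is an acyclic map, and it imposes one relation. So we can impose any chosen set of triangular relations by an acyclic map.

This alone gains nothing, since $Y_t$ is larger than the complexes that it imitates. The second part, which is the main new idea, is to compress $Y_t$. Put $t=q^8$, so that a triangle is labelled by 24 digits in base $q$. We glue the fillings to each other along small patches, in such a way that each point remembers at most 7 of the digits. The gluing is negatively curved, so all of the collapses remain available and remain independent of each other. The result has size about $q^7$, which is less than $t$. Hence $Y_t$ is imitated by a smaller complex of the same kind, and by induction a single complex imitates all of them.

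Several tools are borrowed. Replacing cells by acyclic complexes goes back to Kan and Thurston \cite{KT}. The gluing uses the mirror construction from Davis's work on reflection groups and buildings \cite{Da}. The patches are arranged like the covers of Kolmogorov and Ostrand \cite{Os}, in which each point misses boundedly many colors. The idea of a system that simulates a larger version of itself is familiar from tiling theory \cite{DRS}. To pass from complexes to manifolds we use strict hyperbolization, in the spirit of the hyperbolic reflection trick of Avramidi, Okun and Schreve \cite{AOS}, followed by the plus construction.

Section 1 collects the known results that we use. Section 2 explains how to replace a cone point in a negatively curved complex. Section 3 derives Theorem 3 from a Compression Lemma, and Section 4 proves that lemma. Section 5 contains the proofs of Theorems 1 and 2 and of the corollary.

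Notation: Complexes are finite and connected, except for links, subcomplexes, covers and developments. Given maps $Z \to Y$ and $Z \to E$, we write $Y \cup_Z E$ for the homotopy pushout, that is, the double mapping cylinder. We write $[q]$ for $\{1,\dots,q\}$ and $\ncl{S}$ for the normal closure of $S$. From now on, a hyperbolic group means a word-hyperbolic group.

\section{Background}

We need standard facts about acyclic maps, relatively hyperbolic groups, and piecewise hyperbolic complexes.

We begin with acyclic maps, for which our reference is \cite{HH}. An acyclic map is surjective on fundamental groups, and the kernel is perfect. Two acyclic maps out of $Z$ with the same kernel differ by a homotopy equivalence of their targets. A composition of acyclic maps is acyclic. If $Z \to E$ is acyclic and $Z \to Y$ is any map, then $Y \to Y \cup_Z E$ is acyclic.

For relative hyperbolicity we use Bowditch's definition \cite{Bow}. A graph is fine if each edge lies in finitely many embedded circuits of each length. A group $G$ is hyperbolic relative to finitely generated infinite subgroups $H_1,\dots,H_k$ if it acts on a connected fine hyperbolic graph, with finite edge stabilizers and finitely many orbits of edges, so that the infinite vertex stabilizers are the conjugates of the $H_i$. We allow the trivial subgroup in the list and ignore it. We use the following properties.

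\begin{itemize}
\item If $G$ is hyperbolic relative to $H$, and $H$ is hyperbolic relative to $H'$, then $G$ is hyperbolic relative to $H'$ (\cite{DS}, Corollary 1.14).
\item If $G$ is hyperbolic relative to a hyperbolic subgroup $H$, then $G$ is hyperbolic and $H$ is quasiconvex in it \cite{Osin}.
\item If $F$ is a finitely generated free group, then $H * F$ is hyperbolic relative to $H$.
\end{itemize}

Our piecewise hyperbolic and piecewise spherical complexes always have finitely many shapes of cells. A piecewise hyperbolic complex is locally CAT$(-1)$ exactly when its vertex links are CAT$(1)$. A piecewise spherical complex is CAT$(1)$ exactly when its vertex links are CAT$(1)$ and it has no closed local geodesic shorter than $2\pi$. It follows that covers of a CAT$(1)$ complex, and links of its simplices, are CAT$(1)$. Spherical joins of CAT$(1)$ complexes are CAT$(1)$. A discrete set counts as CAT$(1)$. See \cite{BH}, Chapters II.3 and II.5.

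A simplicial complex is flag-no-square if it is flag and each 4-cycle in it has a diagonal. We need two facts about such complexes.

The first is due to Gromov \cite{Gr2} and Moussong (see \cite{Da}, Appendix I.6). Let $L$ be a finite flag-no-square complex. Make each simplex a regular spherical simplex with edge length $\theta$. Then $L$ is CAT$(1)$ for all $\theta<\pi/2$ sufficiently close to $\pi/2$.

The second is due to Dranishnikov \cite{Dr} (see also \cite{PS}, Section 2). The \emph{special subdivision} of a simplicial 2-complex is defined as follows. Each edge $a_ia_j$ is divided at its midpoint $m_{ij}$. Each triangle $a_1a_2a_3$ receives three interior vertices $b_1,b_2,b_3$, and it is divided into the ten triangles
$$b_1b_2b_3, \qquad b_ib_jm_{ij}, \qquad a_ib_im_{ij} \qquad (i \ne j).$$
The special subdivision of any simplicial 2-complex is flag-no-square.

We record one more feature of this subdivision. List the original vertices first, then the midpoints, and then the interior vertices. In this order, each vertex has at most five earlier neighbors.

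\section{Cone points and tame maps}

We want to place one complex inside another so that each aspherical acyclic image of the first extends to an aspherical acyclic image of the second.

Call a map $Z \to Y$ \emph{tame} if the following holds for every acyclic map $Z \to E$ with $E$ aspherical: the pushout $Y \cup_Z E$ is aspherical, the group $\pi_1E$ injects into $\pi_1(Y \cup_Z E)$, and $\pi_1(Y \cup_Z E)$ is hyperbolic relative to $\pi_1E$. This property is unchanged if we replace $Z$ or $Y$ by a homotopy equivalent complex.

Our tame maps come from the next lemma. When $E=L$, it is the asphericity theorem of \cite{DJW} together with the relative hyperbolicity theorem of \cite{Be}. We need arbitrary $E$, so we give a proof.

\begin{conelemma} Let $B$ be a piecewise hyperbolic, locally CAT$(-1)$ complex, and let $p$ be a vertex with connected link $L$. Let $B^\circ$ be the complement of a small open ball around $p$, and identify $L$ with the boundary of the ball. Let $L \to E$ be any map to an aspherical complex, and put $X=B^\circ \cup_L E$. Then $X$ is aspherical, $\pi_1E$ injects into $\pi_1X$, and $\pi_1X$ is hyperbolic relative to $\pi_1E$.

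In particular, the inclusion $L \to B^\circ$ is tame.
\end{conelemma}

\begin{proof} Subdivide so that $B$ is simplicial. Let $H=\pi_1E$, and let $\hat L \to L$ be the pullback of the universal cover $\tilde E \to E$. It is a principal $H$-bundle, possibly disconnected.

Step 1. (A branched cover.) Define a complex of groups over $B$ with the group $H$ at $p$ and the trivial group on every other simplex. The only twisting elements that can be non-trivial belong to chains of simplices $p \subsetneq \sigma \subsetneq \tau$. These chains are the edges of the barycentric subdivision of $L$, and the axiom for a complex of groups says that the twisting elements form an $H$-valued 1-cocycle there. We use a transition cocycle for $\hat L$.

The local development at $p$ is then the cone on $\hat L$, and the other local developments agree with $B$. Since $\hat L$ covers $L$, it is CAT$(1)$. A complex of groups whose local developments have curvature at most $-1$ is developable, and its simply connected development is CAT$(-1)$ (\cite{BH}, Theorem III.$\mathcal{C}$.4.17). So we obtain a group $G$ acting on a CAT$(-1)$ simplicial complex $\hat B$ with quotient $B$. The action is free away from the vertices over $p$. The stabilizer of such a vertex is a copy of $H$, and it acts on the link $\hat L$ by deck transformations.

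Step 2. (Asphericity.) Remove the small cone around each vertex over $p$, and insert, equivariantly, the mapping cylinder of the $H$-equivariant map $\hat L \to \tilde E$. Call the result $\hat X$. The group $G$ acts freely and cellularly on $\hat X$, with quotient $X$. The cones and the mapping cylinders are contractible, and collapsing each of them to a point turns $\hat B$ and $\hat X$ into the same complex. So $\hat X$ is homotopy equivalent to $\hat B$, which is contractible. Therefore $X$ is aspherical, $\pi_1X=G$, and $\pi_1E$ maps isomorphically to the stabilizer of a vertex over $p$.

Step 3. (Relative hyperbolicity.) The 1-skeleton of $\hat B$ is quasi-isometric to $\hat B$ (\cite{BH}, I.7.31), so it is hyperbolic. It has finitely many orbits of edges, with trivial stabilizers. It remains to show that it is fine.

Choose $\epsilon>0$ so that each vertex $v$ is at distance at least $\epsilon$ from every edge not containing it. Suppose that $x$ and $y$ lie on such an edge, with $d(x,y) \le \epsilon$. Then $xy$ is a shortest side of the triangle $vxy$. By comparison, the directions from $v$ to $x$ and to $y$ are at distance at most $\pi/3$ in the link of $v$. Now the edges have bounded length. So if two neighbors of $v$ are joined by an edge path of length at most $\ell$ that avoids $v$, then their distance in the link of $v$ is at most a constant times $\ell$. The link is locally finite and has finitely many shapes, so each ball in it contains finitely many vertices. Hence, in an embedded circuit of length $\ell$, each edge leaves finitely many possibilities for the next edge. This proves fineness.
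\end{proof}

As a first application, we build an acyclic substitute for the disk. Take generators $x_i$ with $i \in \mathbb{Z}/45$, and the 46 relators
$$w_i = x_i\,[x_{i+1},x_{i+3}]\,[x_{i+6},x_{i+10}], \qquad w = x_0x_5x_{10}\cdots x_{40},$$
where $[a,b]=aba^{-1}b^{-1}$. Each relator has length 9. In the presentation complex, make each 2-cell a regular hyperbolic 9-gon with angles $2\pi/3$.

We check that the link of the vertex has no loops or double edges. Up to sign, the indices of cyclically consecutive letters of $w_i$ differ by $1,2,2,2,3,4,4,4,10$, and those of $w$ differ by 5. So there are no loops. Moreover, the unordered pair of indices at a corner determines the corner, except for the three corners inside a commutator $[a,b]$. Those give the three distinct edges $\{a^{-1},b\}$, $\{b^{-1},a^{-1}\}$ and $\{a,b^{-1}\}$. Thus every cycle in the link has length at least $2\pi$, and the complex is locally CAT$(-1)$.

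Let $A$ be this complex with a small open disk removed around the center of the cell $w$. Write $\partial A$ for the boundary of that disk. The complex $A$ deformation retracts to the presentation complex for the relators $w_i$, whose cellular boundary matrix is the identity. So $A$ has the homology of a point. In particular, there is an acyclic map $A \to D^2$ that takes $\partial A$ homeomorphically to $\partial D^2$. By the Cone Lemma with $E=\partial A$, the complex $A$ is aspherical and $\pi_1A$ is non-trivial.

\begin{prop} \label{attach} Let $E$ be aspherical. Form $E'$ by wedging finitely many circles onto $E$ and then attaching finitely many copies of $A$ along arbitrary maps of $\partial A$. Then $E'$ is aspherical, $\pi_1E$ injects into $\pi_1E'$, and $\pi_1E'$ is hyperbolic relative to $\pi_1E$.
\end{prop}

\begin{proof} Adding the circles preserves asphericity and takes a free product with a free group. Each attachment of $A$ is an instance of the Cone Lemma. Now use the transitivity of relative hyperbolicity.
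\end{proof}

\section{A universal 2-complex}

This section contains the proof of Theorem 3, apart from one lemma.

We say that $Y$ \emph{simulates} $Z$, and write $Z \preceq Y$, if there are a complex $Y'$, an acyclic map $Y \to Y'$, and a tame map $Z \to Y'$. This relation depends only on the homotopy types of $Z$ and $Y$.

\begin{prop} \label{trans} If $Z \preceq Y$ and $Y \preceq V$, then $Z \preceq V$.
\end{prop}

\begin{proof} We have acyclic maps $Y \to Y'$ and $V \to V'$, and tame maps $Z \to Y'$ and $Y \to V'$. Put $V''=V' \cup_Y Y'$. The composition $V \to V' \to V''$ is acyclic. We check that $Z \to Y' \to V''$ is tame.

Let $Z \to E$ be acyclic with $E$ aspherical, and put $E_1=Y' \cup_Z E$. Then $E_1$ is aspherical, and $\pi_1E_1$ contains $\pi_1E$ and is hyperbolic relative to it. The composition $Y \to Y' \to E_1$ is acyclic. Since $Y \to V'$ is tame, the complex
$$V'' \cup_Z E \simeq V' \cup_Y E_1$$
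is aspherical, and its fundamental group contains $\pi_1E_1$ and is hyperbolic relative to it. So this group contains $\pi_1E$ and is hyperbolic relative to $\pi_1E$.
\end{proof}

Let $\Lambda_t$ be the graph with vertices $v_0,v_1,v_2$ and with $t$ edges joining each pair of distinct vertices. It contains $t^3$ triangles. Let $Y_t$ be the 2-complex obtained by attaching a copy of $A$ along each of them. By Proposition \ref{attach}, $Y_t$ is aspherical and $\pi_1Y_t$ is hyperbolic.

\begin{prop} \label{complete} Let $Z$ be a simplicial complex of dimension at most 2 whose barycentric subdivision has at most $t$ edges. Then $Z \preceq Y_t$.
\end{prop}

\begin{proof} Map the 1-skeleton of the barycentric subdivision to $\Lambda_t$, sending the barycenters of the $i$-simplices to $v_i$ and sending distinct edges to distinct edges. The boundaries of the 2-simplices go to distinct triangles of $\Lambda_t$, which we call the chosen triangles. Let $Z_1$ be $\Lambda_t$ with a disk attached along each chosen triangle. It is obtained from $Z$ by identifying some vertices and adding some edges. So, up to homotopy equivalence, the map $Z \to Z_1$ is the inclusion of $Z$ in its wedge with finitely many circles.

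Let $Z_2$ be $Z_1$ with a copy of $A$ attached along each of the other triangles. By Proposition \ref{attach}, the map $Z \to Z_2$ is tame. We can also obtain $Z_2$ from $Y_t$, by applying the acyclic map $A \to D^2$ at the chosen triangles, one at a time. Each step is a pushout, so $Y_t \to Z_2$ is acyclic.
\end{proof}

The main step is to show that $Y_t$ is simulated by a smaller member of the same family.

\begin{complemma} There is an integer $b \ge 1$ such that $Y_{q^8} \preceq Y_t$ for all positive integers $q$ and $t$ with $t \ge bq^7$.
\end{complemma}

Assuming this lemma, we prove a statement slightly stronger than Theorem 3.

\begin{prop} \label{universal} There is an aspherical 2-complex $K$, with hyperbolic fundamental group, that simulates every 2-complex.
\end{prop}

\begin{proof} Let $q_0=2^7b$ and $K=Y_{q_0^8}$. If $q \ge q_0$, then $b(q+1)^7 \le 2^7bq^7 \le q^8$, and so
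$$Y_{(q+1)^8} \preceq Y_{q^8}.$$
Any 2-complex $Z$ is homotopy equivalent to a simplicial one, so Proposition \ref{complete} gives $Z \preceq Y_{q^8}$ for some $q \ge q_0$. By Proposition \ref{trans} and induction on $q$, we get $Z \preceq K$.
\end{proof}

\begin{proof}[Proof of Theorem 3] Given an aspherical 2-complex $Z$, choose an acyclic map $K \to K'$ and a tame map $Z \to K'$. Apply the definition of tameness to the identity map of $Z$. It says that $K'$ is aspherical, and that $\pi_1K'$ contains $\pi_1Z$ and is hyperbolic relative to it.
\end{proof}

\section{The proof of the Compression Lemma}

We will describe $Y_{q^8}$ as a union of $q^{24}$ copies of one complex that does not depend on $q$. Then we make further identifications between these copies.

A \emph{frame} is a simplicial 2-complex $T$ with non-empty full subcomplexes $T_1,\dots,T_{24}$, called mirrors. For $x \in T$, put
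$$R(x)=\{ i : x \notin T_i \}.$$
We think of $R(x)$ as the set of digits remembered at $x$. It has a constant value $R(\sigma)$ on the interior of each simplex $\sigma$. Since the mirrors are full, $R(\sigma)$ is the union of the sets $R(y)$ over the vertices $y$ of $\sigma$. We set $R(\emptyset)=\emptyset$. The \emph{rank} $r(T)$ is the maximum of $|R(\sigma)|$.

Define $U_q(T)$ to be the quotient of $T \times [q]^{24}$ in which $(x,u)$ is identified with $(x,u')$ whenever $u$ and $u'$ agree on $R(x)$. Its simplices are the pairs $(\sigma,u)$, where $u$ is a function $R(\sigma) \to [q]$, and we pass to faces by restricting $u$. A simplex is determined by its vertices, so $U_q(T)$ is a simplicial complex. It is connected because the mirrors are non-empty. At most $q^{r(T)}$ simplices of $U_q(T)$ lie over each simplex of $T$.

We call a frame \emph{generic} if
\begin{equation} \label{generic}
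|R(\tau) \setminus R(\sigma)| \le 2-\dim\sigma \quad \textrm{for all simplices } \emptyset \ne \sigma \subseteq \tau.
\end{equation}
Subdividing $T$ preserves this inequality. Indeed, a new simplex has the same set $R$ as the smallest old simplex containing it, and its dimension is no larger. In the barycentric subdivision and in the special subdivision, every subcomplex of the original complex becomes full. Applying either subdivision to a frame $T$ applies the same subdivision to $U_q(T)$.

\begin{prop} \label{start} There is a generic frame $T$ such that $U_q(T)$ is homotopy equivalent to $Y_{q^8}$ for every $q$.
\end{prop}

\begin{proof} The underlying space is $A$. Choose a collar $S^1 \times [0,1] \subset A$ with $\partial A=S^1 \times \{1\}$. Divide $S^1$ into three arcs. In the interior of each arc choose eight nested open intervals. This gives intervals $I_1,\dots,I_{24}$, and we arrange that their 48 endpoints are distinct. Choose distinct heights $h_i \in (0,1)$, and put
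$$T_i=(S^1 \setminus I_i) \times [h_i,1].$$
Triangulate $A$ so that these are full subcomplexes.

The frontier of $T_i$ in $A$ consists of a horizontal arc at height $h_i$ and vertical arcs over the two endpoints of $I_i$. So an edge lies in at most one frontier, and a vertex lies in at most two. If $\sigma \subseteq \tau$ and $i \in R(\tau) \setminus R(\sigma)$, then $\sigma$ lies in the frontier of $T_i$. Hence the frame is generic.

Let $\Lambda$ be the part of $U_q(T)$ over $\partial A$. It is a graph. Over each of the three innermost intervals it has $q^8$ edges, indexed by the eight corresponding digits. Over each of the three complementary closed intervals it is a tree, because $R$ is empty in the middle of such an interval and increases toward each end. Collapsing the three trees turns $\Lambda$ into $\Lambda_{q^8}$. As $u$ runs over $[q]^{24}$, the loop $\partial A \times \{u\}$ runs over all the triangles of $\Lambda_{q^8}$, once each.

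Increasing the collar coordinate takes each mirror into itself. So the part of $U_q(T)$ over the collar deformation retracts to $\Lambda$. The rest of $U_q(T)$ consists of $q^{24}$ disjoint copies of $A$ with the collar removed. They are attached along the circles $S^1 \times \{0\} \times \{u\}$, and the retraction takes these circles to the loops $\partial A \times \{u\}$. Therefore $U_q(T) \simeq Y_{q^8}$.
\end{proof}

This frame has rank 24. The next lemma lowers the rank one step at a time.

\begin{forgetlemma} For every generic frame $T$ there is a generic frame $T^+$ such that
$$r(T^+) \le \max(7,\, r(T)-1),$$
and such that for every $q \ge 1$ there is a tame map $U_q(T) \to U_q(T^+)$.
\end{forgetlemma}

\begin{proof}[Proof of the Compression Lemma] Apply the Forgetting Lemma 17 times, starting with the frame of Proposition \ref{start}. We get a frame $T^*$ of rank at most 7, which does not depend on $q$. By Proposition \ref{trans}, $Y_{q^8} \preceq U_q(T^*)$. Let $b$ be the number of edges in the barycentric subdivision of $T^*$. The barycentric subdivision of $U_q(T^*)$ has at most $bq^7$ edges. So Proposition \ref{complete} gives $U_q(T^*) \preceq Y_t$ for all $t \ge bq^7$.
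\end{proof}

It remains to prove the Forgetting Lemma. We will forget one more digit on the dual cell of each vertex that still remembers enough digits. To prove tameness, we build a locally CAT$(-1)$ complex with a vertex whose link is $U_q(T)$ and whose complement retracts to $U_q(T^+)$.

\begin{proof}[Proof of the Forgetting Lemma] Replace $T$ by its special subdivision. Then $T$ is still a generic frame of the same rank, and $L=U_q(T)$ is flag-no-square for every $q$.

Step 1. (Choosing the digits.) Go through the vertices of $T$ in an order in which each has at most five earlier neighbors. If $|R(y)| \ge 6$, give $y$ a color $c(y) \in R(y)$ that differs from the colors of its earlier neighbors. If $|R(y)| \le 5$, leave $y$ uncolored. For a simplex $\sigma$, let $c(\sigma)$ be the set of colors of its colored vertices. These vertices have distinct colors, and
\begin{equation} \label{colors}
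c(\sigma) \subseteq R(\sigma).
\end{equation}

Step 2. (The new frame.) Let $T^+$ be the barycentric subdivision of $T$. Let $T_i^+$ be the union of $T_i$ with the closed stars, in $T^+$, of the vertices of $T$ that have color $i$. A $d$-simplex of $T^+$ is a chain $\sigma_0 \subsetneq \dots \subsetneq \sigma_d$ of non-empty simplices of $T$. It lies in $T_i$ exactly when $\sigma_d$ does, and it lies in the star of $y$ exactly when $y \in \sigma_0$. So the set of digits that it remembers is
\begin{equation} \label{newR}
R(\sigma_d) \setminus c(\sigma_0).
\end{equation}

If we extend the chain, then $R(\sigma_d)$ gains at most $2-\dim\sigma_d$ elements, by (\ref{generic}), and $c(\sigma_0)$ loses at most $\dim\sigma_0$ elements. So the set (\ref{newR}) gains at most
$$2-\dim\sigma_d+\dim\sigma_0 \le 2-d$$
elements. This is the inequality (\ref{generic}) for $T^+$.

Suppose that $|R(\sigma_d)| \ge 8$. By (\ref{generic}), every vertex $y$ of $\sigma_d$ has $|R(y)| \ge 6$, and so it is colored. Then $c(\sigma_0)$ is a non-empty subset of $R(\sigma_d)$. This gives the bound on the rank. One more barycentric subdivision makes the new mirrors full, so that $T^+$ is a generic frame. Nothing in its construction depends on $q$.

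Step 3. (A cubical complex.) For a vector $x=(x_y)$ with coordinates in $[0,1]$, indexed by the vertices of $T$, put
$$\tau(x)=\{y : x_y>0\}, \qquad \sigma(x)=\{y : x_y=1\}.$$
Let $Q$ be the set of $x$ for which $\tau(x)$ is empty or is a simplex of $T$. This is the cubical cone on $T$. Let $B$ be the quotient of $Q \times [q]^{24}$ in which $(x,u)$ is identified with $(x,u')$ whenever $u$ and $u'$ agree on $R(\tau(x)) \setminus c(\sigma(x))$. The cells of $B$ are cubes, indexed by the triples
$$(\sigma,\tau,u), \qquad \sigma \subseteq \tau, \qquad u: R(\tau) \setminus c(\sigma) \to [q],$$
where $\sigma$ and $\tau$ are simplices of $T$ or are empty. We pass to a face by enlarging $\sigma$, shrinking $\tau$, and restricting $u$.

A single vertex $p$ of $B$ lies over the origin. The cubes containing it are those with $\sigma=\emptyset$, so its link is $L$.

Identify the set $\{x \in Q: \max_y x_y=1\}$ with the barycentric subdivision of $T$, by sending the barycenter of a simplex to its indicator vector. In the interior of the chain $\sigma_0 \subsetneq \dots \subsetneq \sigma_d$ we have $\tau(x)=\sigma_d$ and $\sigma(x)=\sigma_0$. By (\ref{newR}), the part of $B$ over this set is $U_q(T^+)$. As we move outward along a ray from the origin, $\tau(x)$ is constant and $\sigma(x)$ is empty until the last moment. So radial projection respects the identifications, and it deformation retracts $B \setminus \{p\}$ onto $U_q(T^+)$.

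By the Cone Lemma, it now suffices to give $B$ a piecewise hyperbolic, locally CAT$(-1)$ metric.

Step 4. (The metric.) A regular hyperbolic $k$-cube is cut into $2^k$ congruent pieces by its $k$ mutually orthogonal mid-planes. For each simplex $\tau$ of $T$, identify the cube $[0,1]^\tau \subset Q$ with one such piece, so that the origin is a corner of the regular cube and the indicator vector of $\tau$ is its center. We use regular cubes with a common edge length $\epsilon$. Then these metrics agree on common faces, and we lift them to $B$.

The link of $p$ is now $L$, with each simplex regular of some edge length $\theta<\pi/2$. As $\epsilon \to 0$ we have $\theta \to \pi/2$. Since $L$ is flag-no-square, we can choose $\epsilon$ so that $L$ is CAT$(1)$.

Any other vertex of $B$ has the form $(\rho,\rho,a)$, where $\rho$ is a non-empty simplex and $a$ is a function on $R(\rho) \setminus c(\rho)$. The cubes containing it are the triples $(\sigma,\tau,u)$ with $\sigma \subseteq \rho \subseteq \tau$ and with $u$ extending $a$. By (\ref{colors}) and the distinctness of the colors on $\rho$, the domain of $u$ is a disjoint union
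$$R(\tau) \setminus c(\sigma) \;=\; \bigl(R(\rho) \setminus c(\rho)\bigr) \;\sqcup\; c(\rho \setminus \sigma) \;\sqcup\; \bigl(R(\tau) \setminus R(\rho)\bigr).$$
So such a cube is given by two independent choices.

The first choice is the subset $\rho \setminus \sigma$ of $\rho$, with a value in $[q]$ for each of its colored vertices. This is a simplex, possibly empty, of the join of discrete sets $F_y$, $y \in \rho$. Here $F_y$ has $q$ points if $y$ is colored and one point otherwise.

The second choice is the simplex $\tau \supseteq \rho$, with a function on $R(\tau) \setminus R(\rho)$. Fix any simplex $\tilde\rho$ of $L$ lying over $\rho$. Then the second choice is the same as a simplex of $L$ containing $\tilde\rho$.

Therefore the link of our vertex is the join
\begin{equation} \label{link}
\Bigl( \mathop{\ast}_{y \in \rho} F_y \Bigr) * \mathrm{Lk}(\tilde\rho, L).
\end{equation}
It is also a spherical join in the metric sense. To see this, consider the piece $[0,1]^\tau$ of a regular cube. Our vertex is the center of the face of the regular cube spanned by the directions in $\rho$. The mid-planes through this point are orthogonal to each other and to that face. So the tangent cone of the piece is the orthogonal product of a right-angled orthant, tangent to the face, with the normal cone of the face. The unit vectors in this normal cone form the link of $\rho$ in the regular spherical simplex $\tau$ of edge length $\theta$.

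Each factor of (\ref{link}) is CAT$(1)$, so the join is CAT$(1)$. All the vertex links of $B$ are therefore CAT$(1)$, and $B$ is locally CAT$(-1)$.
\end{proof}

This completes the proofs of the Compression Lemma and of Theorem 3.

\section{The proofs of Theorems 1 and 2}

We place $K$ in a closed manifold by a tame map, and then we realize acyclic images of that manifold by manifolds. Each step uses a known construction.

\begin{relhyp} (\cite{CD}, \cite{DJW}; see \cite{Be}, Sections 1 and 4) Let $\mathcal{N}$ be a compact oriented smooth $n$-manifold with connected non-empty boundary. Then there is a compact connected oriented smooth $n$-manifold $W$ with $\partial W=\partial\mathcal{N}$, such that $W$ with a cone attached to its boundary is a piecewise hyperbolic, locally CAT$(-1)$ complex. The attached cone is a small ball around a vertex.
\end{relhyp}

\begin{pluslemma} (See \cite{GT}.) Let $M$ be a closed oriented smooth manifold of dimension $n \ge 5$, and let $M \to E$ be an acyclic map to a finite complex. Then $E$ is homotopy equivalent to a closed oriented smooth $n$-manifold $X$, and the resulting map $M \to X$ has degree one.
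\end{pluslemma}

\begin{proof} We recall the argument, since this is where we need $n \ge 5$. Let $\pi=\pi_1E$, and let $P$ be the kernel of $\pi_1M \to \pi$. Since $\pi$ is finitely presented, $P$ is normally generated by finitely many disjoint embedded circles. Attach 2-handles to the top of $M \times [0,1]$ along these circles. We get a cobordism $V_1$ with fundamental group $\pi$.

Since $H_1(M;\mathbb{Z}\pi)=H_1(P)=0$, the map $\pi_2V_1=H_2(V_1;\mathbb{Z}\pi) \to H_2(V_1,M;\mathbb{Z}\pi)$ is onto. Choose a class $s_i \in \pi_2V_1$ mapping to the $i$-th handle. Changing the framing of that handle changes $w_2(s_i)$ and no other $w_2(s_j)$, so we may assume that all of these vanish. The dual handles have index $n-1 \ge 4$, so the $s_i$ come from the upper boundary. Since $n \ge 5$, they are represented there by disjoint embedded spheres, and their normal bundles are trivial. Attach 3-handles along them to get a cobordism $V$ from $M$ to a manifold $X$.

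The $\mathbb{Z}\pi$ chain complex of $(V,M)$ is contractible. So $M \to V$ is acyclic with kernel $P$, and hence $V \simeq E$. Viewed from $X$, the handles have index $n-2$ and $n-1$, both at least 3. So $\pi_1X=\pi$, and duality gives $H_*(V,X;\mathbb{Z}\pi)=0$. Thus $X \simeq V$. An acyclic map is an isomorphism on $H_n$, so we can orient $X$ to make the degree one.
\end{proof}

Now fix $n \ge 5$, and let $K$ be the complex from Proposition \ref{universal}. Attaching 1-handles and 2-handles to an $n$-ball gives a compact oriented smooth manifold $\mathcal{N} \simeq K$ with connected boundary. Let $W$ be given by relative strict hyperbolization, and put
$$M=\mathcal{N} \cup_{\partial\mathcal{N}} W.$$
For any map $\mathcal{N} \to E$ we have $M \cup_{\mathcal{N}} E \simeq W \cup_{\partial\mathcal{N}} E$. So the Cone Lemma shows that the map $K \simeq \mathcal{N} \to M$ is tame. Taking $E=K$, we see that $M$ is aspherical and that $\pi_1M$ is hyperbolic.

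\begin{proof}[Proof of Theorem 2] Let $Z$ be an aspherical 2-complex. Then $Z \preceq K \preceq M$, so there are an acyclic map $M \to M'$ and a tame map $Z \to M'$. As in the proof of Theorem 3, $M'$ is aspherical, and $\pi_1M'$ contains $\pi_1Z$ and is hyperbolic relative to it. The plus construction replaces $M'$ by a manifold $X$. The last sentence of the theorem follows from the facts about relative hyperbolicity in Section 1.
\end{proof}

\begin{proof}[Proof of the Corollary] The conformal dimension of the boundary of a hyperbolic group is finite. It is a quasi-isometry invariant, and it does not increase on passing to a quasiconvex subgroup (see \cite{MaT}). Bourdon \cite{Bou} showed that the right-angled 2-dimensional hyperbolic buildings with a fixed chamber have boundaries whose conformal dimension tends to infinity with the thickness. These buildings have torsion-free cocompact lattices. Apply Theorem 2 to the quotient complexes. The resulting groups $\pi_1X$ are hyperbolic and have unbounded conformal dimension, so they lie in infinitely many quasi-isometry classes. The simplicial volume of each $X$ is at most that of $M$.
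\end{proof}

To get the chain in Theorem 1, we let $K$ simulate a complex slightly larger than itself, and then we iterate.

\begin{proof}[Proof of Theorem 1] Let $\Gamma=\pi_1K$. Call a normal subgroup $P$ of $\Gamma$ \emph{good} if it is the kernel on $\pi_1$ of an acyclic map $K \to E$, where $E$ is aspherical and $\pi_1E$ is hyperbolic. The trivial subgroup is good.

Step 1. (A chain of good subgroups.) By Proposition \ref{universal}, there are an acyclic map $f: K \to K'$ and a tame map $g: K \vee A \to K'$. Let $P$ be good, with corresponding map $K \to E$. Collapsing $A$ to a point gives an acyclic map $K \vee A \to K \to E$. Its kernel is the normal closure $\hat P$ of $P$ and $\pi_1A$ in $\Gamma * \pi_1A$. The composition
$$K \to K' \to K' \cup_{K \vee A} E$$
is acyclic. Since $g$ is tame, the target is aspherical and has hyperbolic fundamental group. So the kernel
$$\Phi(P)=f_*^{-1}\ncl{g_*\hat P}$$
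is good.

The operation $\Phi$ preserves inclusions. It is also injective. Indeed, $f_*$ is onto, so $\Phi(P)$ determines $\ncl{g_*\hat P}$. Since $\pi_1E$ injects into the fundamental group of the pushout, we have $g_*^{-1}\ncl{g_*\hat P}=\hat P$. Finally, $\hat P \cap \Gamma=P$.

Next, $K \vee A$ is aspherical, so tameness applied to its identity map shows that $g_*$ is injective. Since $\pi_1A$ is non-trivial, it follows that $\Phi(1) \ne 1$. Therefore the good subgroups $P_j=\Phi^j(1)$ form a strictly increasing chain
$$1=P_0 \subsetneq P_1 \subsetneq P_2 \subsetneq \cdots.$$

Step 2. (The manifolds.) Let $K \to E_j$ be the acyclic map corresponding to $P_j$. The map $M \to M \cup_K E_j$ is acyclic. Since $K \to M$ is tame, its target is aspherical and has hyperbolic fundamental group. The plus construction replaces the target by a closed oriented smooth manifold $X_j$, with an acyclic degree one map $M \to X_j$. We may take $X_0=M$.

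We have $\pi_1X_j=\pi_1M/\ncl{P_j}$. Because $\Gamma/P_j$ injects into this group, $\ncl{P_j} \cap \Gamma=P_j$. So the quotient homomorphism $\pi_1X_j \to \pi_1X_{j+1}$ is not injective. Since $X_{j+1}$ is aspherical, this homomorphism is induced by a map $X_j \to X_{j+1}$, which commutes up to homotopy with the maps from $M$. Hence this map has degree one and induces an isomorphism on integral homology.

Sela \cite{Se} proved that every surjective endomorphism of a torsion-free hyperbolic group is injective. For $i<j$ we have a non-injective surjection $\pi_1X_i \to \pi_1X_j$, so these two groups are not isomorphic.
\end{proof}

\section{Appendix: Two cases that we do not settle}

The first is dimension 4. The construction of $M$ works for $n=4$, and so does every other step except the plus construction for manifolds. An acyclic image of a Poincar\'e complex is a Poincar\'e complex. So we get a closed aspherical 4-manifold with degree one maps to infinitely many finite aspherical 4-dimensional Poincar\'e complexes, whose fundamental groups are hyperbolic and pairwise non-isomorphic. We do not know whether infinitely many of these complexes are homotopy equivalent to manifolds.

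The second is Riemannian negative curvature without pinching. We make no claim that the manifolds $X_j$ carry negatively curved Riemannian metrics, and we do not know whether a closed manifold of dimension at least 4 can dominate infinitely many homotopy types of negatively curved manifolds. By Theorem 1, a proof of finiteness in dimension at least 5 would have to use more than asphericity, Poincar\'e duality, and the hyperbolicity of the fundamental group.

\begin{thebibliography}{AMO}

\bibitem[AMO]{AMO} G. Arzhantseva, A. Minasyan and D. Osin, The SQ-universality and residual properties of relatively hyperbolic groups, J. Algebra 315 (2007).

\bibitem[AOS]{AOS} G. Avramidi, B. Okun and K. Schreve, Homology growth, hyperbolization, and fibering, Geom. Funct. Anal. 34 (2024).

\bibitem[BGS]{BGS} U. Bader, T. Gelander and R. Sauer, Homology and homotopy complexity in negative curvature, J. Eur. Math. Soc. 22 (2020).

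\bibitem[Be]{Be} I. Belegradek, Aspherical manifolds with relatively hyperbolic fundamental groups, Geom. Dedicata 129 (2007).

\bibitem[BB]{BB} M. Bestvina and N. Brady, Morse theory and finiteness properties of groups, Invent. Math. 129 (1997).

\bibitem[Bou]{Bou} M. Bourdon, Immeubles hyperboliques, dimension conforme et rigidit\'e de Mostow, Geom. Funct. Anal. 7 (1997).

\bibitem[Bow]{Bow} B. Bowditch, Relatively hyperbolic groups, Internat. J. Algebra Comput. 22 (2012).

\bibitem[BH]{BH} M. Bridson and A. Haefliger, \emph{Metric Spaces of Non-Positive Curvature}, Springer, 1999.

\bibitem[CD]{CD} R. Charney and M. Davis, Strict hyperbolization, Topology 34 (1995).

\bibitem[Da]{Da} M. Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton University Press, 2008.

\bibitem[DJW]{DJW} M. Davis, T. Januszkiewicz and S. Weinberger, Relative hyperbolization and aspherical bordisms, J. Differential Geom. 58 (2001).

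\bibitem[Dr]{Dr} A. Dranishnikov, Boundaries of Coxeter groups and simplicial complexes with given links, J. Pure Appl. Algebra 137 (1999).

\bibitem[DS]{DS} C. Dru\c{t}u and M. Sapir, Tree-graded spaces and asymptotic cones of groups, Topology 44 (2005).

\bibitem[DRS]{DRS} B. Durand, A. Romashchenko and A. Shen, Fixed-point tile sets and their applications, J. Comput. System Sci. 78 (2012).

\bibitem[Gr1]{Gr1} M. Gromov, Manifolds of negative curvature, J. Differential Geom. 13 (1978).

\bibitem[Gr2]{Gr2} M. Gromov, Hyperbolic groups, in \emph{Essays in Group Theory}, Springer, 1987.

\bibitem[GT]{GT} C. Guilbault and F. Tinsley, Spherical alterations of handles: embedding the manifold plus construction, Algebr. Geom. Topol. 13 (2013).

\bibitem[Gu]{Gu} L. Guth, The Hopf invariant and simplex straightening, arXiv preprint, 2007.

\bibitem[HH]{HH} J.-C. Hausmann and D. Husemoller, Acyclic maps, Enseign. Math. 25 (1979).

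\bibitem[KT]{KT} D. Kan and W. Thurston, Every connected space has the homology of a $K(\pi,1)$, Topology 15 (1976).

\bibitem[Le]{Le} I. Leary, Uncountably many groups of type $FP$, Proc. London Math. Soc. 117 (2018).

\bibitem[Li]{Li} Y. Liu, Finiteness of nonzero degree maps between three-manifolds, J. Topol. 13 (2020).

\bibitem[MaT]{MaT} J. Mackay and J. Tyson, \emph{Conformal Dimension: Theory and Application}, American Mathematical Society, 2010.

\bibitem[MT]{MT} J. Milnor and W. Thurston, Characteristic numbers of 3-manifolds, Enseign. Math. 23 (1977).

\bibitem[Mi]{Mi} I. Mineyev, Straightening and bounded cohomology of hyperbolic groups, Geom. Funct. Anal. 11 (2001).

\bibitem[Osi]{Osin} D. Osin, Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems, Mem. Amer. Math. Soc. 179 (2006).

\bibitem[Ost]{Os} P. Ostrand, Dimension of metric spaces and Hilbert's problem 13, Bull. Amer. Math. Soc. 71 (1965).

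\bibitem[PS]{PS} P. Przytycki and J. \'Swi\c{a}tkowski, Flag-no-square triangulations and Gromov boundaries in dimension 3, Groups Geom. Dyn. 3 (2009).

\bibitem[Se]{Se} Z. Sela, Endomorphisms of hyperbolic groups I: the Hopf property, Topology 38 (1999).

\bibitem[So]{So} T. Soma, Non-zero degree maps to hyperbolic 3-manifolds, J. Differential Geom. 49 (1998).

\bibitem[W]{W} H.-C. Wang, Topics on totally discontinuous groups, in \emph{Symmetric Spaces}, Dekker, 1972.

\end{thebibliography}

\end{document}
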